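\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\gelpn}{\mathcal{A}_{q,p}(\widehat{gl}(N)_{c})}
\newcommand{\car}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}

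\begin{document}

\begin{center}
{\Large\textbf{A short proof of the exchange relations\\[3pt]
for elliptic $\cW_N$-algebras}}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bfseries
Avan, Frappat and Ragoucy obtained generators of $q$-deformed $\cW_N$ algebras as
antisymmetrized traces of Lax matrices of $\gelpn$. They showed that, on critical surfaces,
these generators commute with the Lax matrix up to an explicit scalar function.
We give a shorter proof. Each generator is a trace over an invariant subspace, so it can be
computed with any projector onto that subspace. For a suitable projector the $R$-matrices
cancel one space at a time, exactly as they do for the lowest generator.
The argument covers all spins and all critical surfaces, and the parameters need not be generic.
}

\vspace{10pt}
\noindent\rule{\textwidth}{1pt}
\tableofcontents
\noindent\rule{\textwidth}{1pt}

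\section{Introduction}

The $q$-deformed $\cW_N$ algebras appeared in classical form in \cite{FR}, and in quantum form in
\cite{FF,AKOS}. One way to produce such algebras is to take traces of Lax matrices. The idea is due
to Reshetikhin and Semenov-Tian-Shansky \cite{RSTS}, who obtained in this way central elements of
quantum affine algebras at the critical level. It was carried over to the elliptic quantum algebra
$\gelpn$ in \cite{AFRS99,AFR17}. There, traces bilinear in $L$ and $L^{-1}$ close an exchange
algebra whenever $(q,p,c)$ lies on one of a family of surfaces $\mathscr{S}_{m,n}$.

Avan, Frappat and Ragoucy \cite{AFR19} then defined generators of higher spin, made of $k$ matrices
$L$, $k$ matrices $L^{-1}$ and the antisymmetrizer of $(\CC^N)^{\otimes k}$. Their main theorem
says that on $\mathscr{S}_{m,n}$ these generators commute with $L(w)$ up to a scalar. The quadratic
$q$-$\cW_N$ relations and the extended center at $c=-N$ both follow from it. Trigonometric
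counterparts at the critical level are proved in \cite{FJMR,JLM}. For the elliptic quantum
determinant and its Liouville formula, see \cite{FIR,HLZ}.

The difficulty lies in the antisymmetrizer. Moving $L(w)$ across a generator leaves two strings of
$R$-matrices under the trace. Crossing symmetry would cancel them against each other, were the
antisymmetrizer not in the way. In \cite{AFR19} it is removed through a sequence of transpositions,
reorderings and absorption identities.

We propose instead to change the projector. If an operator $Q$ preserves a subspace, then
$\tr(QA)$ has the same value for all projectors $A$ onto that subspace. We may therefore replace the
antisymmetrizer by its conjugate under one of the two strings. The whole operator, projector
included, then stands \emph{between} the two strings, and the cancellation known for $k=1$ applies
$k$ times in a row.

Section \ref{sect:alg} fixes the notation and lists the properties of the $R$-matrix that we use.
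Section \ref{sect:W} states the theorem and compares our argument with earlier ones. The proof
occupies section \ref{sect:proof}, and section \ref{sect:conclu} records a by-product.
Explicit formulas are collected in Appendices \ref{app:A} and \ref{app:B}.

\section{The elliptic quantum algebra $\gelpn$}\label{sect:alg}

Let $N\geq2$ and $p^*=pq^{-2c}$. A star always indicates the substitution $p\to p^*$.
We denote by $R(x)$ the unitary $N$-elliptic $R$-matrix, and by $\hR(x)$ its multiple
\eqref{eq:Rhat}. We require only that the formulas of Appendix \ref{app:B} for $R$ and $R^*$ make
sense: $0<|q|,|p|,|p^*|<1$, and $q^2$ is not an integer power of $p$ or of $p^*$.

The algebra $\gelpn$ \cite{FIJKMY,JKOS,AFRS99} is presented by an invertible $N\times N$ matrix
$L(z)$ of generating functions, subject to
\begin{equation}\label{eq:RLL}
\hR_{12}(z/w)\,L_1(z)\,L_2(w)=L_2(w)\,L_1(z)\,\hR^*_{12}(z/w)\,.
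\end{equation}
Subscripts label copies of $\CC^N$. The scalar relating $\hR$ to $R$ does not depend on $p$, so it
cancels from \eqref{eq:RLL}, which may equally be written with $R$ and $R^*$.

\begin{rmk}\label{rmk:formal}
As in \cite{AFR19}, we compute with generating functions, and we take the products of Lax matrices
at shifted arguments to be defined. The proof uses only associativity, the invertibility of $L$, and
relation \eqref{eq:RLL} at a generic ratio $z/w$ and (with $R$, $R^*$) at the ratio $q^{-1}$.
\end{rmk}

With $g$, $h$ and $\Theta$ as in the appendices, set $s=-p^{\frac12}$,
$G=g^{\frac12}hg^{\frac12}$ and
\begin{equation}\label{eq:U}
\cU(x)=q^{\frac2N-2}\,
\frac{\Theta_{q^{2N}}(q^2x^2)\,\Theta_{q^{2N}}(q^2x^{-2})}
{\Theta_{q^{2N}}(x^2)\,\Theta_{q^{2N}}(x^{-2})}=\cU(q^Nx)\,.
\end{equation}
We need four known facts about a single $R$-matrix. They hold for $R^*$ as well.

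\begin{prop}\label{prop:R}
The $N$-elliptic $R$-matrix has the following properties.\\
-- Yang--Baxter equation (in any normalization of the three factors):
\begin{equation}\label{eq:YBE}
R_{12}(x/y)\,R_{13}(x)\,R_{23}(y)=R_{23}(y)\,R_{13}(x)\,R_{12}(x/y)\,.
\end{equation}
-- Crossing-unitarity, where $t_2$ is the transposition in space $2$:
\begin{equation}\label{eq:cross}
\big(\hR_{12}(x)^{-1}\big)^{t_2}\;\hR_{12}(q^{-N}x)^{t_2}=\II\,.
\end{equation}
-- Quasi-periodicity:
\begin{equation}\label{eq:quasi}
G_1^{-1}\,\hR_{12}(x)\,G_1=\cU(x)\,\hR_{12}(sx)\,.
\end{equation}
-- Degeneration: $R(x)$ is regular at $x=q^{-1}$, and
\begin{equation}\label{eq:image}
\im R(q^{-1})={\textstyle\bigwedge^2}\CC^N\,.
\end{equation}
\end{prop}

For the first three, see \cite{Tra85,RT86,AFRS99}. We have combined the usual forms of crossing and
quasi-periodicity with the unitarity relation $\hR_{12}(x)\hR_{21}(x^{-1})=\cU(x)$. The fourth is
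\cite[Proposition 5.5]{CKS} in other notation, and is checked directly in Appendix \ref{app:B}.

\section{Deformed $\cW$-algebras in $\gelpn$}\label{sect:W}

\subsection{Exchange relation for the quantum $W$ generators}

Define $\cF_0(x)=1$ and, for $a>0$,
\begin{equation}\label{eq:F}
\cF_a(x)=\prod_{\ell=0}^{a-1}\cU(s^{\ell}x)\,,\qquad
\cF_{-a}(x)=\prod_{\ell=1}^{a}\cU(s^{-\ell}x)^{-1}\,.
\end{equation}

\begin{thm}[{\cite[Theorem 3.1]{AFR19}}]\label{thm:main}
Let $m,n\in\ZZ$ and $1\leq k\leq N$. Put $M=G^{-m}$, $\tilde M=G^{-n}$,
$\MM=M_1\cdots M_k$, $\tilde\MM=\tilde M_1\cdots\tilde M_k$, $\gamma=(-p^{*\frac12})^n$ and
$z_i=q^{i-1-(k-1)/2}z$. Let $A_k^{(N)}$ be the antisymmetrizer of $(\CC^N)^{\otimes k}$, and
\begin{equation}\label{eq:t}
t^{(k)}_{m,n}(z)=\tr_{1\dots k}\Big(\MM\,L_k(\gamma z_k)\cdots L_1(\gamma z_1)\,
\tilde\MM\,L_1(z_1)^{-1}\cdots L_k(z_k)^{-1}\,A_k^{(N)}\Big)\,.
\end{equation}
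On the surface $\mathscr{S}_{m,n}$ of equation $(-p^{\frac12})^m(-p^{*\frac12})^n=q^{-N}$, one has
\begin{equation}\label{eq:main}
t^{(k)}_{m,n}(z)\,L(w)=\prod_{i=1}^k\frac{\cF_{-m}(z_i/w)}{\cF^*_n(z_i/w)}\;
L(w)\,t^{(k)}_{m,n}(z)\,.
\end{equation}
\end{thm}
\begin{proof}
See section \ref{sect:proof}.
\end{proof}

\subsection{Comparison with earlier proofs}

The only previous proof of Theorem \ref{thm:main} that we know is the original one. It establishes
absorption identities $XA_k^{(N)}=A_k^{(N)}XA_k^{(N)}$ for strings $X$ of five kinds of matrices:
$L$, $L^{-1}$, $\hR$, $\hR^{-1}$ and a partial transpose of $\hR^{-1}$. It then transposes the
expression under the trace, reverses the order of the spaces in both strings of $R$-matrices, and
inserts and deletes antisymmetrizers until the strings meet. The trigonometric proofs
\cite{FJMR,JLM} also move the projector through the strings and transpose them. They rely moreover
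on a fusion formula expressing the projector through a product of $R$-matrices, which does not
appear to be available in the elliptic case for $N>2$ \cite{FIR}.

Below, no string is transposed or reordered, and no fusion formula is needed. Invariance of the
antisymmetric subspace is proved once, in a form which includes inverses. It is also used only
once, to change the projector. Finally, we work with \eqref{eq:image} rather than with the kernel of
$\hR(q)$, which is determined in \cite{FIR} for generic parameters.

The separate ingredients are not new. The opening computation is a shortened form of the one in
\cite{AFR17,AFR19}. Lemma \ref{lem:trace} iterates the cancellation used for $k=1$ in
\cite{AFRS99,AFR17}, and a cancellation of this kind also ends the proofs in \cite{FJMR,JLM}.
Lemma \ref{lem:inv} is the basic observation of the fusion method \cite{KRS}. The view that a
generator depends only on an invariant subspace is in the spirit of Ding and Etingof \cite{DE}, who
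showed that the central elements of \cite{RSTS} are additive on exact sequences. Our contribution is
to join these ingredients by the change of projector in \eqref{eq:chain}, which replaces the trace
manipulations of \cite[Lemma 6.1]{AFR19}.

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

Write $\tr=\tr_{1\dots k}$ and $A=A_k^{(N)}$, normalized by $A^2=A$. Let $L_0=L_0(w)$ act in an
additional space $0$, and put $x=z/w$, $x_i=z_i/w$. A matrix with scalar entries is called
\emph{numerical}. We introduce $K(z)=M\,L(\gamma z)\,\tilde M$ and the strings
\[
\cL(z)=L_k(z_k)\cdots L_1(z_1)\,,\quad
\cK(z)=K_k(z_k)\cdots K_1(z_1)\,,\quad
\cR(x)=\hR_{k0}(x_k)\cdots\hR_{10}(x_1)\,.
\]
Then
\begin{equation}\label{eq:Q}
t^{(k)}_{m,n}(z)=\tr(QA)\,,\qquad
Q=\cK(z)\,\cL(z)^{-1}=\MM\,\cL(\gamma z)\,\tilde\MM\,\cL(z)^{-1}\,.
\end{equation}

We first conjugate $Q$ by $L_0$. Iterating \eqref{eq:quasi} gives
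$G_1^{-a}\hR_{10}(x)G_1^{a}=\cF_a(x)\hR_{10}(s^ax)$ for $a\in\ZZ$. Apply this to $\hR^*(x)$ with
$a=n$, and to $\hR(q^{-N}x)$ with $a=-m$. Since $s^{-m}q^{-N}=\gamma$ on $\mathscr{S}_{m,n}$, and
$\cF_{-m}$ is $q^N$-periodic, we get
\[
\tilde M_1\,\hR^*_{10}(x)=\cF_n^*(x)\,\hR^*_{10}(\gamma x)\,\tilde M_1\,,\qquad
M_1\,\hR_{10}(\gamma x)=\cF_{-m}(x)^{-1}\,\hR_{10}(q^{-N}x)\,M_1\,.
\]
Now write \eqref{eq:RLL} in the spaces $(i,0)$ at $(z_i,w)$ and at $(\gamma z_i,w)$. Multiply the
latter relation by $M_i$ on the left and by $\tilde M_i$ on the right. The two relations become
\begin{align*}
L_0\;L_i(z_i)\,\hR^*_{i0}(x_i)\;L_0^{-1}&=\hR_{i0}(x_i)\,L_i(z_i)\,,\\
L_0\;K_i(z_i)\,\hR^*_{i0}(x_i)\;L_0^{-1}
&=\frac{\cF_n^*(x_i)}{\cF_{-m}(x_i)}\;\hR_{i0}(q^{-N}x_i)\,K_i(z_i)\,.
\end{align*}
Take the product of each over $i=k,\dots,1$. Numerical matrices in the spaces $(i,0)$ commute with
$L_j$ and $K_j$ for $j\neq i,0$. Hence, with $\varphi=\prod_{i=1}^k\cF_n^*(x_i)/\cF_{-m}(x_i)$,
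\[
L_0\,\cL(z)\,\cR^*(x)\,L_0^{-1}=\cR(x)\,\cL(z)\,,\qquad
L_0\,\cK(z)\,\cR^*(x)\,L_0^{-1}=\varphi\,\cR(q^{-N}x)\,\cK(z)\,.
\]
Multiplying the second identity on the right by the inverse of the first eliminates $\cR^*$:
\begin{equation}\label{eq:conj}
Q':=L_0\,Q\,L_0^{-1}=\varphi\;\cR(q^{-N}x)\,Q\,\cR(x)^{-1}\,.
\end{equation}

The first lemma says that the trace does not see these two strings, whatever stands between them.

\begin{lemma}\label{lem:trace}
For any matrix $X$ in the spaces $1,\dots,k$ with entries in $\gelpn$,
\[
\tr\big(\cR(q^{-N}x)\,X\,\cR(x)^{-1}\big)=\tr X\,.
\]
\end{lemma}
\begin{proof}
Expand along the matrix units of space $0$:
$\hR_{10}(q^{-N}x_1)=\sum S_{ab}\otimes e_{ab}$ and $\hR_{10}(x_1)^{-1}=\sum T_{ab}\otimes e_{ab}$.
Relation \eqref{eq:cross} reads $\sum_bT_{bd}\,S_{ab}=\delta_{ad}\II$. The matrices $S_{ab}$ are
numerical and act in space $1$, so
\[
\sum_b\tr_1(S_{ab}\,X\,T_{bd})=\sum_b\tr_1(X\,T_{bd}\,S_{ab})=\delta_{ad}\tr_1X\,.
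\]
Thus $\tr_1$ removes the innermost pair of $R$-matrices and replaces $X$ by $\tr_1X$. Repeat in the
spaces $2,\dots,k$.
\end{proof}

All our operators are $N^k\times N^k$ matrices over the algebra $\cB=\End(\CC^N)\otimes\gelpn$,
whose first factor is space $0$. They act from the left on $(\CC^N)^{\otimes k}\otimes\cB$. In this
space, let $\Lambda_i$ consist of the tensors which are antisymmetric in the spaces $i$ and $i+1$.
The image of $A$ is $\Lambda=\Lambda_1\cap\dots\cap\Lambda_{k-1}$ (the whole space if $k=1$).

\begin{lemma}\label{lem:inv}
The operators $\cR(x)$ and $Q'$ map each $\Lambda_i$, and hence $\Lambda$, onto itself.
\end{lemma}
\begin{proof}
Relation \eqref{eq:RLL} at the ratio $z_i/z_{i+1}=q^{-1}$ gives
\[
\cL(z)\,R^*_{i,i+1}(q^{-1})=R_{i,i+1}(q^{-1})\,\cL^{[i]}(z)\,,
\]
where $\cL^{[i]}(z)$ is $\cL(z)$ with the factors $L_{i+1}(z_{i+1})$ and $L_i(z_i)$ interchanged.
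Compare the images of the two sides. As $\cL^{[i]}(z)$ is invertible, \eqref{eq:image} yields
$\cL(z)\Lambda_i=\Lambda_i$. The same argument, with \eqref{eq:YBE} in place of \eqref{eq:RLL},
yields $\cR(x)\Lambda_i=\Lambda_i$. The invertible operators which map every $\Lambda_i$ onto itself
form a group. This group contains $\MM$, $\tilde\MM$ and $L_0$, which commute with the permutations
of the spaces $1,\dots,k$. By \eqref{eq:Q}, it contains $Q$ and $Q'$.
\end{proof}

We now change the projector. By Lemma \ref{lem:inv}, the operator
\[
A'=\cR(x)\,A\,\cR(x)^{-1}
\]
is another projector onto $\Lambda$. So $D=Q'(A-A')$ vanishes on $\Lambda$ and takes its values in
$\Lambda$, that is, $DA=0$ and $AD=D$. Since $A$ is numerical and acts in the traced spaces,
$\tr D=\tr(AD)=\tr(DA)=0$. Using this, then \eqref{eq:conj}, then Lemma \ref{lem:trace} with $X=QA$,
we find
\begin{equation}\label{eq:chain}
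L_0\,\tr(QA)\,L_0^{-1}=\tr(Q'A)=\tr(Q'A')
=\varphi\,\tr\big(\cR(q^{-N}x)\,QA\,\cR(x)^{-1}\big)=\varphi\,\tr(QA)\,.
\end{equation}
This is \eqref{eq:main}. \qed

\section{Conclusion}\label{sect:conclu}

The proof separates the roles of the two features of the construction. The surface condition
produces the shift $q^{-N}$ in \eqref{eq:conj}, which is the one required by crossing. This step and
Lemma \ref{lem:trace} hold for arbitrary $z_1,\dots,z_k$. The spacing $z_{i+1}=qz_i$ serves only to
provide an invariant subspace.

Other invariant subspaces can therefore be treated at no cost. Let $S_k$ be the symmetrizer, with
$S_k^2=S_k$. Then $\II-S_k$ projects onto $\Lambda_1+\dots+\Lambda_{k-1}$, which is invariant by
Lemma \ref{lem:inv}. So \eqref{eq:chain} holds with $\II-S_k$ in place of $A$, and also with $\II$.
By subtraction, \eqref{eq:main} remains true, for every $k\geq1$, when $A_k^{(N)}$ is replaced by
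$S_k$ in \eqref{eq:t}.

Like those of \cite{AFR19}, our relations are identities between generating functions
(Remark \ref{rmk:formal}). We have not addressed their expansion in modes, nor the local terms which
may then appear.

\appendix

\section{Jacobi theta functions}\label{app:A}

We use the products
\[
(z;p_1,\dots,p_r)_\infty=\prod_{n_i\geq0}(1-zp_1^{n_1}\cdots p_r^{n_r})\,,\qquad
\Theta_p(z)=(z;p)_\infty\,(p/z;p)_\infty\,(p;p)_\infty\,,
\]
and, for $\operatorname{Im}\tau>0$, the series
\[
\vartheta\car{\alpha}{\beta}(u,\tau)=\sum_{\ell\in\ZZ}
e^{i\pi(\ell+\alpha)^2\tau+2i\pi(\ell+\alpha)(u+\beta)}\,.
\]
Put $\omega=e^{2i\pi/N}$, $\vartheta(u)=\vartheta\car{1/2}{1/2}(u,\tau)$ and
$\theta_j(u)=\vartheta\car{1/2+j/N}{1/2}(u,N\tau)$ for $j\in\ZZ_N$. These functions have simple
zeros, located at $\ZZ+\tau\ZZ$ for $\vartheta$ and at $-j\tau+\ZZ+N\tau\ZZ$ for $\theta_j$. For
$b\in\ZZ$, the series gives
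\begin{gather}
\theta_j(u+1)=-\omega^j\,\theta_j(u)\,,\qquad
\theta_j(u+b\tau)=e^{-i\pi b(b\tau+2u+1)/N}\,\theta_{j+b}(u)\,,\label{eq:shift}\\
\theta_j(-u)=-\omega^j\,\theta_{-j}(u)\,.\label{eq:parity}
\end{gather}

\section{The $N$-elliptic $R$-matrix}\label{app:B}

Let $z=e^{i\pi\xi}$, $q=e^{i\pi\zeta}$, $p=e^{2i\pi\tau}$ and $-p^{\frac12}=e^{i\pi(\tau+1)}$.
Because fractional powers occur, products of these quantities, including the one in the surface
condition, are read through the exponents. Let $g_{ab}=\omega^a\delta_{ab}$ and
$h_{ab}=\delta_{a+1,b}$, with indices modulo $N$, and let $g^{\frac12}$ be a diagonal square root
of $g$. With $I_\alpha=g^{\alpha_2}h^{\alpha_1}$, Belavin's matrix \cite{Bela} is
\[
W(\xi)=\frac1N\sum_{\alpha\in\ZZ_N\times\ZZ_N}
\frac{\vartheta\car{1/2+\alpha_1/N}{1/2+\alpha_2/N}(\xi+\zeta/N,\tau)}
{\vartheta\car{1/2+\alpha_1/N}{1/2+\alpha_2/N}(\zeta/N,\tau)}\;I_\alpha\otimes I_\alpha^{-1}\,.
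\]
Its denominators are nonzero exactly when $\zeta\notin\ZZ+\tau\ZZ$, that is, when
$q^2\notin p^{\ZZ}$. In the conventions of \cite{AFRS99,AFR19},
\begin{align}
R(z)&=\frac{z^{2/N-2}}{\kappa(z^2)}\,\frac{\vartheta(\zeta)}{\vartheta(\xi+\zeta)}\;
(g^{\frac12}\otimes g^{\frac12})\,W(\xi)\,(g^{-\frac12}\otimes g^{-\frac12})\,,\label{eq:R}\\
\hR(z)&=\tau_N(q^{\frac12}z^{-1})\,R(z)\,,\qquad
\tau_N(z)=z^{2/N-2}\,\frac{\Theta_{q^{2N}}(qz^2)}{\Theta_{q^{2N}}(qz^{-2})}\,,\label{eq:Rhat}
\end{align}
where, with the abbreviation $\{y\}=(y;p,q^{2N})_\infty$,
\[
\frac1{\kappa(z^2)}=
\frac{\{q^{2N}z^{-2}\}\,\{q^2z^2\}\,\{pz^{-2}\}\,\{pq^{2N-2}z^2\}}
{\{q^{2N}z^{2}\}\,\{q^2z^{-2}\}\,\{pz^{2}\}\,\{pq^{2N-2}z^{-2}\}}\,.
\]
The entries of $W$ were computed by Richey and Tracy \cite{RT86}; see also \cite[section 2.1]{FIR}.
The coefficient of $e_{ab}\otimes e_{a'b'}$ vanishes unless $a+a'=b+b'$ in $\ZZ_N$. In that case it
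equals, up to a nonzero factor depending only on $N$ and $\tau$,
\begin{equation}\label{eq:RT}
\frac{\vartheta(\xi)\;\theta_{a'-a}(\xi+\zeta)}{\theta_{a'-b}(\xi)\;\theta_{b-a}(\zeta)}\,.
\end{equation}

\begin{proof}[Verification of \eqref{eq:image}]
Take $\xi=-\zeta$. The scalar in \eqref{eq:R} is finite and nonzero there: the simple zeros of
$\{q^2z^2\}$ and $\vartheta(\xi+\zeta)$ cancel, and no other factor vanishes. Since
$g^{\frac12}\otimes g^{\frac12}$ preserves $\bigwedge^2\CC^N$, it suffices to treat $W(-\zeta)$. By
\eqref{eq:parity}, the entries \eqref{eq:RT} become, up to a common nonzero factor,
\[
\frac{\omega^b\,\varepsilon_{aa'}}{\theta_{b-a}(\zeta)\,\theta_{b-a'}(\zeta)}\,,\qquad
\varepsilon_{aa'}=\omega^{-a'}\theta_{a'-a}(0)=-\varepsilon_{a'a}\,,
\]
with $\varepsilon_{aa'}\neq0$ for $a\neq a'$. Hence the image lies in $\bigwedge^2\CC^N$.

For equality, we must show that the rows labelled by the pairs $a<a'$ are independent. We may fix
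$r=a+a'$ in $\ZZ_N$, because rows with different $r$ have disjoint supports. By \eqref{eq:shift}, a
nontrivial linear relation would give a function
\[
f(u)=\sum_{a<a',\ a+a'=r}\frac{\lambda_{aa'}}{\theta_{-a}(u)\,\theta_{-a'}(u)}\,,
\]
with coefficients not all zero, which vanishes at the $N$ points $\zeta+b\tau$, $0\leq b<N$.
Different terms have different poles, so $f\neq0$. Modulo $\ZZ+N\tau\ZZ$, the function $f$ thus has
at least $N$ zeros and at most $N$ poles, all the poles being simple. But $f\,\theta_0\,\theta_{-r}$
is elliptic by \eqref{eq:shift}, so $f$ has two more poles than zeros. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FR} E. Frenkel and N. Reshetikhin,
\textit{Quantum affine algebras and deformations of the Virasoro and $\cW$-algebras},
Commun. Math. Phys. \textbf{178}, 237 (1996).

\bibitem{FF} B. Feigin and E. Frenkel,
\textit{Quantum $\cW$-algebras and elliptic algebras},
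Commun. Math. Phys. \textbf{178}, 653 (1996).

\bibitem{AKOS} H. Awata, H. Kubo, S. Odake and J. Shiraishi,
\textit{Quantum $\cW_N$ algebras and Macdonald polynomials},
Commun. Math. Phys. \textbf{179}, 401 (1996).

\bibitem{RSTS} N. Yu. Reshetikhin and M. A. Semenov-Tian-Shansky,
\textit{Central extensions of quantum current groups},
Lett. Math. Phys. \textbf{19}, 133 (1990).

\bibitem{AFRS99} J. Avan, L. Frappat, M. Rossi and P. Sorba,
\textit{Deformed $\cW_N$ algebras from elliptic $sl(N)$ algebras},
Commun. Math. Phys. \textbf{199}, 697 (1999), arXiv:math/9801105.

\bibitem{AFR17} J. Avan, L. Frappat and E. Ragoucy,
\textit{Deformed Virasoro algebras from elliptic quantum algebras},
Commun. Math. Phys. \textbf{354}, 753 (2017), arXiv:1607.05050.

\bibitem{AFR19} J. Avan, L. Frappat and E. Ragoucy,
\textit{Elliptic deformation of $\cW_N$-algebras},
SciPost Phys. \textbf{6}, 054 (2019), arXiv:1810.11410.

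\bibitem{FJMR} L. Frappat, N. Jing, A. Molev and E. Ragoucy,
\textit{Higher Sugawara operators for the quantum affine algebras of type $A$},
Commun. Math. Phys. \textbf{345}, 631 (2016), arXiv:1505.03667.

\bibitem{JLM} N. Jing, M. Liu and A. Molev,
\textit{Quantum Sugawara operators in type $A$}, arXiv:2212.11435.

\bibitem{FIR} L. Frappat, D. Issing and E. Ragoucy,
\textit{The quantum determinant of the elliptic algebra $\mathcal{A}_{q,p}(\widehat{gl}_N)$},
arXiv:1803.00311.

\bibitem{HLZ} Y. Hu, Z. Li and J. Zhang,
\textit{Central elements and determinantal identities in the elliptic quantum algebra
$\mathcal{A}_{q,p}(\widehat{gl}_N)$}, arXiv:2607.11455.

\bibitem{FIJKMY} O. Foda, K. Iohara, M. Jimbo, R. Kedem, T. Miwa and H. Yan,
\textit{An elliptic quantum algebra for $\widehat{sl}_2$},
Lett. Math. Phys. \textbf{32}, 259 (1994).

\bibitem{JKOS} M. Jimbo, H. Konno, S. Odake and J. Shiraishi,
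\textit{Quasi-Hopf twistors for elliptic quantum groups},
Transform. Groups \textbf{4}, 303 (1999).

\bibitem{Tra85} C. A. Tracy,
\textit{Embedded elliptic curves and the Yang--Baxter equations},
Physica D \textbf{16}, 203 (1985).

\bibitem{RT86} M. P. Richey and C. A. Tracy,
\textit{$\ZZ_n$ Baxter model: symmetries and the Belavin parametrization},
J. Stat. Phys. \textbf{42}, 311 (1986).

\bibitem{CKS} A. Chirvasitu, R. Kanda and S. P. Smith,
\textit{Feigin and Odesskii's elliptic algebras},
J. Algebra \textbf{581}, 173 (2021), arXiv:1812.09550.

\bibitem{KRS} P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin,
\textit{Yang--Baxter equation and representation theory: I},
Lett. Math. Phys. \textbf{5}, 393 (1981).

\bibitem{DE} J. Ding and P. Etingof,
\textit{The center of a quantum affine algebra at the critical level},
Math. Res. Lett. \textbf{1}, 469 (1994), arXiv:hep-th/9403064.

\bibitem{Bela} A. A. Belavin,
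\textit{Dynamical symmetry of integrable quantum systems},
Nucl. Phys. B \textbf{180}, 189 (1981).

\end{thebibliography}

\end{document}
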